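\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rk}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The Rank Bound for Multigraded Differential Modules]
{A Short Proof of the Rank Bound for\\ Multigraded Differential Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boocher and DeVries proved that a free $\ZZ^d$-graded differential module over
$k[x_1,\dotsc,x_d]$, with differential of degree zero and non-zero homology of
finite length, has rank at least $2^d$. We derive this from one short exact
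sequence: modulo a variable the differential module splits, and two of its
summands satisfy the same hypotheses in $d-1$ variables. The argument also gives
their bound on the Betti number, and answers their question about the larger
bound $2^d+2^{d-1}$ for differential modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and give $R=k[x_1,\dotsc,x_d]$ its standard $\ZZ^d$-grading.
An $R$-module $D$ together with an endomorphism $\delta$ satisfying $\delta^2=0$
is called a \emph{differential module}, and $H(D)=\ker\delta/\im\delta$ is its
\emph{homology}. The basic example is the direct sum of the terms of a complex.

Avramov, Buchweitz and Iyengar conjectured that over a $d$-dimensional local
ring, a differential module with a finite free flag and non-zero finite length
homology has rank at least $2^d$ \cite[Conjecture~5.3]{ABI}. For regular local
rings containing a field, the answer depends on the characteristic. Away from
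characteristic two, Walker proved the bound for resolutions \cite{W}, but Iyengar
and Walker showed that it fails for complexes once $d\geq 8$ \cite{IW}. In
characteristic two it was recently proved by VandeBogert \cite{V}. In the
multigraded setting, Boocher and DeVries established the bound over every field.

\begin{Theorem}[{\cite[Theorem~1.1]{BD}}]\label{main}
Let $F$ be a $\ZZ^d$-graded differential $R$-module whose differential has degree
zero and whose underlying $R$-module is finitely generated and free. If $H(F)$ is
non-zero and of finite length, then $\rank_R F\geq 2^d$.
\end{Theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{main}. The
differential module $F/x_dF$ has the same rank as $F$, and it is a direct sum
indexed by the last coordinate of the degree. If $a$ and $b$ are the least and
greatest values of that coordinate on $H(F)$, then the summands indexed by $a$
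and $b+1$ have non-zero finite length homology. By induction each has rank at
least $2^{d-1}$.

The idea of inducting on $d$ by means of the lowest and highest degrees in one
variable is Santoni's \cite{S}, and it also underlies \cite{BD}, which contains
the only earlier proof known to us that is valid in all characteristics. That
proof constructs a free flag on $F$, and uses it to bound the rank from below by
a Betti number, defined through a $\Tor$ functor for differential modules. It
then replaces $F$ by a quasi-isomorphic truncation with a high-low decomposition,
and extends an inequality of Santoni to such decompositions. Reducing modulo
$x_d$ makes all four steps unnecessary. The modules remain free, so the induction
can be run on the rank itself, and the two contributions add because they are
distinct direct summands. The only homological tool is the long exact sequence.

We fix notation in \S\ref{prelim-section} and prove Theorem~\ref{main} in
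\S\ref{rank-section}. Boocher and DeVries also bound the Betti number of
differential modules that need not be free or finitely generated
\cite[Theorem~6.4]{BD}. In \S\ref{betti-section} we recover that result in full
by putting a mapping cone in place of $F/x_dF$. Section~\ref{ci-section} contains
the application described next.

\subsection{Related Results}
For resolutions of multigraded modules of finite length, Theorem~\ref{main}
follows from the inequalities $\beta_i\geq\binom{d}{i}$ of Charalambous \cite{C}
and Santoni \cite{S}. By work of Charalambous and Evans \cite{C,CE}, the Betti
numbers of such a module sum to at least $2^d+2^{d-1}$ unless it is a complete
intersection. See \cite{BG} for a survey.

Reduction modulo a variable has been used for resolutions as well. For a
squarefree monomial ideal $I$ and a variable $x$, results of Boocher \cite{B}
express the Betti numbers of $R/I$ through those of $R/(I,x)$ and $(I:x)/I$ over
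$R/(x)$. Boocher and Seiner \cite[\S3]{BS} obtain the bound $2^c+2^{c-1}$ for
certain ideals of height $c$ by splitting the latter module further, so that
there are three pieces to count. In the same spirit, counting a third summand of
$F/x_dF$ gives the following result. It answers the second part of
\cite[Question~1.2]{BD} affirmatively; we do not address the first part.

\begin{Theorem}\label{larger}
Let $d\geq1$ and let $F$ satisfy the hypotheses of Theorem~\ref{main}. Then either
$H(F)$ is isomorphic, up to a shift, to $R/(x_1^{c_1},\dotsc,x_d^{c_d})$ for some
positive integers $c_i$, or
\[\rank_R F\geq 2^d+2^{d-1}.\]
\end{Theorem}

\section{Differential modules and their slices}\label{prelim-section}

From now on all $R$-modules are $\ZZ^d$-graded, and all differentials and
morphisms have degree zero. We write $\mathbf{m}_i$ for the $i$-th coordinate of
$\mathbf{m}\in\ZZ^d$. An $R$-module has finite length exactly when it is finite
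dimensional over $k$. By the graded form of Nakayama's lemma, a finitely generated
graded module that is free has a homogeneous basis.

Let $0\to D_1\to D_2\to D_3\to0$ be an exact sequence of differential modules.
Regarding each $D_i$ as the complex
$\dotsb\xrightarrow{\delta}D_i\xrightarrow{\delta}D_i\xrightarrow{\delta}\dotsb$
gives the long exact sequence of graded modules
\begin{equation}\label{les}
\dotsb\to H(D_3)\to H(D_1)\to H(D_2)\to H(D_3)\to H(D_1)\to\dotsb.
\end{equation}
In particular, \emph{if one of the $D_i$ has zero homology, then the other two
have isomorphic homology}.

\begin{Definition}
Suppose $d\geq1$ and set $S=k[x_1,\dotsc,x_{d-1}]$. For $j\in\ZZ$, the $j$-th
\emph{slice} of an $R$-module $M$ is the $\ZZ^{d-1}$-graded $S$-module
\[M_{[j]}=\bigoplus_{\mathbf{m}_d=j}M_{\mathbf{m}}.\]
\end{Definition}

A differential of degree zero preserves slices. Thus a differential $R$-module $D$
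is the direct sum of the differential $S$-modules $D_{[j]}$, and
$H(D_{[j]})=H(D)_{[j]}$.

\section{Lower bound on the rank}\label{rank-section}

\begin{proof}[Proof of Theorem~\ref{main}]
We argue by induction on $d$. When $d=0$ the assertion is that $F\neq0$, which
holds because $H(F)\neq0$.

Let $d\geq1$ and put $G=F/x_dF$. Fix a homogeneous basis of $F$. The basis
elements whose degree has last coordinate $j$ map to an $S$-basis of $G_{[j]}$, so
\begin{equation}\label{rank-sum}
\rank_R F=\sum_{j\in\ZZ}\rank_S G_{[j]}.
\end{equation}
Since $x_d$ is a non-zero-divisor on $F$, for each $j$ there is an exact sequence
of differential $S$-modules
\begin{equation}\label{ses}
0\longrightarrow F_{[j-1]}\xrightarrow{\ x_d\ }F_{[j]}\longrightarrow
G_{[j]}\longrightarrow0.
\end{equation}
Let $a$ be the least and $b$ the greatest integer $j$ with $H(F)_{[j]}\neq0$.
Then $F_{[a-1]}$ and $F_{[b+1]}$ have zero homology, so taking $j=a$ and $j=b+1$
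in \eqref{ses} gives
\begin{equation}\label{ends}
H(G_{[a]})\cong H(F)_{[a]}\qquad\text{and}\qquad H(G_{[b+1]})\cong H(F)_{[b]}.
\end{equation}
Both are non-zero and finite dimensional. By induction, $G_{[a]}$ and $G_{[b+1]}$
each have rank at least $2^{d-1}$. As $a\neq b+1$, equation \eqref{rank-sum}
yields $\rank_R F\geq2^d$.
\end{proof}

\begin{Example}
Let $R=k[x,y]$, and let $F$ be the differential module of \cite[Example~3.2]{BD},
which does not come from a complex. It has a basis in degrees
$(0,0),(1,0),(0,1),(1,1)$, and the differentials of $F$ and $G=F/yF$ are
\[
\begin{bmatrix}0&x&y&xy\\0&0&0&-y\\0&0&0&x\\0&0&0&0\end{bmatrix}
\qquad\text{and}\qquad
\left[\begin{array}{cc|cc}0&x&0&0\\0&0&0&0\\\hline0&0&0&x\\0&0&0&0\end{array}\right].
\]
Here $H(F)=k$ and $a=b=0$. The two diagonal blocks are $G_{[0]}$ and $G_{[1]}$.
\end{Example}

\begin{Remark}
The hypothesis on the degree of $\delta$ is what makes the slices differential
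modules, and it cannot be omitted. The matrix
$\bigl[\begin{smallmatrix}xy&-y^2\\x^2&-xy\end{smallmatrix}\bigr]$ defines a
differential of degree $(1,1)$ on a free $k[x,y]$-module of rank $2$, and its
homology is $k$; see \cite[Example~5.6]{ABI} and \cite[Example~4.4]{BD}.
\end{Remark}

\section{Lower bound on the Betti number}\label{betti-section}

For a differential module that is not free, the role of the rank is played by the
dimension of Koszul homology.

\begin{Definition}
Let $D$ be a differential $R$-module, and let $\Lambda$ be the exterior algebra
over $k$ on $e_1,\dotsc,e_d$, where $\deg e_i=\deg x_i$. For
$I=\{i_1<\dotsb<i_p\}$ write $e_I=e_{i_1}\dotsm e_{i_p}$. Let $K^R(D)$ be
$\Lambda\otimes_kD$ with the differential
\[e_I\otimes v\longmapsto
\sum_{s=1}^p(-1)^{s-1}e_{I\setminus\{i_s\}}\otimes x_{i_s}v
+(-1)^pe_I\otimes\delta v.\]
The \emph{Betti number} of $D$ is $\beta^R(D)=\dim_kH(K^R(D))$, which may be
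infinite.
\end{Definition}

This is the number $\dim_k\Tor^R(k,D)$ of \cite[\S2]{BD}, with the Koszul complex
chosen as the free resolution of $k$.

\begin{Theorem}[{\cite[Theorem~6.4]{BD}}]\label{betti}
Let $D$ be a $\ZZ^d$-graded differential $R$-module with differential of degree
zero. If the set of $\mathbf{m}$ with $H(D)_{\mathbf{m}}\neq0$ is finite and
non-empty, then $\beta^R(D)\geq2^d$.
\end{Theorem}

\begin{proof}
When $d=0$ we have $K^R(D)=D$, and the claim is clear. Let $d\geq1$, and let $C$
be the mapping cone of multiplication by $x_d$:
\[C=D\oplus e_dD,\qquad \delta(u+e_dv)=\delta u+x_dv-e_d\,\delta v.\]
The map $e_I\otimes(u+e_dv)\mapsto e_I\otimes u+e_Ie_d\otimes v$, for
$I\subseteq\{1,\dotsc,d-1\}$, is an isomorphism of differential modules
$\bigoplus_jK^S(C_{[j]})\to K^R(D)$. Hence
\[\beta^R(D)=\sum_{j\in\ZZ}\beta^S(C_{[j]}).\]
For each $j$ there is an exact sequence of differential $S$-modules
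\[0\longrightarrow D_{[j]}\longrightarrow C_{[j]}\longrightarrow
(D_{[j-1]},-\delta)\longrightarrow0.\]
Let $a$ be the least and $b$ the greatest $j$ with $H(D)_{[j]}\neq0$. Taking $j=a$
and $j=b+1$ gives $H(C_{[a]})\cong H(D)_{[a]}$ and $H(C_{[b+1]})\cong H(D)_{[b]}$.
By induction each of these two slices of $C$ has Betti number at least $2^{d-1}$,
so $\beta^R(D)\geq2^d$.
\end{proof}

\section{Homology that is not a complete intersection}\label{ci-section}

We return to the notation of \S\ref{rank-section}. Only two slices of $G$ were
used there. The others measure the failure of $x_d$ to map one slice of $H(F)$
bijectively onto the next, and this leads to Theorem~\ref{larger}. We first note
that the induction keeps track of multiplicities.

\begin{Lemma}\label{multiplicity}
Let $F$ satisfy the hypotheses of Theorem~\ref{main}. If every non-zero component
$H(F)_{\mathbf{m}}$ has dimension at least $r$, then $\rank_RF\geq r2^d$.
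\end{Lemma}

\begin{proof}
For $d=0$ we have $\dim_kF\geq\dim_kH(F)\geq r$. For $d\geq1$ the isomorphisms
\eqref{ends} are $\ZZ^{d-1}$-graded, so $G_{[a]}$ and $G_{[b+1]}$ inherit the
hypothesis. By induction each contributes at least $r2^{d-1}$ to \eqref{rank-sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{larger}]
Assume that $\rank_RF<3\cdot2^{d-1}$, and write $H=H(F)$. Let $\mathbf{a}_i$ and
$\mathbf{b}_i$ be the least and greatest values of $\mathbf{m}_i$ among the degrees
with $H_{\mathbf{m}}\neq0$. We claim that
\[x_i\colon H_{\mathbf{m}-\deg x_i}\longrightarrow H_{\mathbf{m}}
\quad\text{is bijective whenever }\mathbf{a}_i<\mathbf{m}_i\leq\mathbf{b}_i.\]
After renumbering the variables we may take $i=d$, so that $\mathbf{a}_d=a$ and
$\mathbf{b}_d=b$. If the claim fails, then $x_d\colon H_{[j-1]}\to H_{[j]}$ is not
bijective for some $j$ with $a<j\leq b$. The long exact sequence \eqref{les} of
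\eqref{ses} then shows that $H(G_{[j]})$ is non-zero and finite dimensional. By
Theorem~\ref{main}, the three distinct slices $G_{[a]}$, $G_{[j]}$ and $G_{[b+1]}$
each have rank at least $2^{d-1}$. In view of \eqref{rank-sum} this contradicts
our assumption, and the claim follows.

Let $B$ be the set of degrees $\mathbf{m}$ with
$\mathbf{a}_i\leq\mathbf{m}_i\leq\mathbf{b}_i$ for all $i$. By the claim,
multiplication by the monomial of degree $\mathbf{m}-\mathbf{a}$ is a bijection
$H_{\mathbf{a}}\to H_{\mathbf{m}}$ for every $\mathbf{m}\in B$, while
$H_{\mathbf{m}}=0$ for $\mathbf{m}\notin B$. Multiplication therefore induces an
isomorphism
\[R/(x_1^{c_1},\dotsc,x_d^{c_d})\otimes_kH_{\mathbf{a}}\cong H,
\qquad\text{where } c_i=\mathbf{b}_i-\mathbf{a}_i+1.\]
Every non-zero component of $H$ thus has dimension $r=\dim_kH_{\mathbf{a}}\geq1$.
Lemma~\ref{multiplicity} gives $r2^d<3\cdot2^{d-1}$, so $r=1$.
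\end{proof}

\begin{Example}
The bound in Theorem~\ref{larger} is attained for every $d\geq2$. The minimal free
resolution of $R/(x_1^2,x_1x_2,x_2^2,x_3,\dotsc,x_d)$ is the tensor product of a
complex with ranks $1,3,2$ and the Koszul complex on $x_3,\dotsc,x_d$. Its total
rank is $6\cdot2^{d-2}=2^d+2^{d-1}$.
\end{Example}

\end{document}
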